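\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hil}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\Orb}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\tc}{\mathcal L_1^{sa}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
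\newcommand{\emaj}{\preccurlyeq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\par\smallskip\emph{#1}\ }
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\title{Exact majorization and convexity of the $C$-numerical range\\ for arbitrary hermitian functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a selfadjoint trace-class operator $C$, Loreaux and Patnaik described the orbit-closed $C$-numerical range by majorization. We give such a description of the $C$-numerical range itself, and for three selfadjoint operators in place of two. The relevant order is majorization together with an explicit condition on kernels. Three is optimal for every nonscalar $C$. The description extends to all factors, with any number of operators in types II and III.

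We then remove the trace-class hypothesis. In every factor on a separable Hilbert space, the image of a unitary orbit under an arbitrary bounded hermitian functional is convex. For $B(\Hil)$ this settles the hermitian case of a convexity question of Dirr and vom Ende. Examples show that this statement extends neither to three operators nor to all von Neumann algebras.
\end{abstract}

\noindent\textbf{Keywords:} $C$-numerical range, joint numerical range, convex, majorization, unitary orbit, singular functional, factor.

\noindent\textbf{AMS classification:} Primary 47A12, 46L10; Secondary 47B15, 46L30, 52A20.

\section{Introduction}

Let $\Hil$ be a separable complex Hilbert space. By the Toeplitz--Hausdorff theorem, the numbers $\Tr(PA)$ form a convex set when $A\in B(\Hil)$ is fixed and $P$ runs over the rank-one projections. Replacing these projections by the unitary orbit $\U(C)$ of a trace-class operator gives the \emph{$C$-numerical range} $W_C(A)$. We take $C$ in the class $\tc$ of selfadjoint trace-class operators. Passing to the real and imaginary parts of $A$ then identifies $W_C(A)$ with the case $m=2$ of the \emph{joint $C$-numerical range}
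\[
 W_C(\bA):=\{\Tr(X\bA)\mid X\in\U(C)\}\subseteq\R^m
\]
of a tuple $\bA=(A_1,\dots,A_m)$ of selfadjoint operators. For matrices, this set is convex when $m=2$ by a theorem of Westwick \cite{Wes}, and when $m=3$ and $\dim\Hil\ge3$ by a theorem of Au-Yeung and Tsing \cite{AT}. The link with majorization is due to Goldberg and Straus \cite{GS} and Poon \cite{Poon}.

For $C$ of infinite rank, Dirr and vom Ende \cite{DvE} proved that the closure of $W_C(A)$ is convex. Loreaux and Patnaik replaced $\U(C)$ by its trace-norm closure $\Orb(C)$. Their main theorem \cite[Theorem~4.5]{LP} states that the resulting set is
\begin{equation}\label{eq:LP}
 W_{\Orb(C)}(A)=\{\Tr(XA)\mid X\in\tc,\ \lambda(X)\prec\lambda(C)\},
\end{equation}
where $\prec$ is majorization of eigenvalue sequences. Its model was a theorem of Dykema and Skoufranis \cite{DS} on closed orbits in II$_1$ factors. In a recent preprint, Zhao \cite{Zhao} showed that $W_C(A)$ is itself convex, as asked in \cite[Open Problem (b)]{DvE}.

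These results leave three questions. First, \eqref{eq:LP} is false with $W_C(A)$ on the left \cite[Example~3.3]{LP}, so one needs a different order to describe that set. Second, they concern two selfadjoint operators, whereas matrices allow three. Third, most bounded functionals on $B(\Hil)$ do not come from trace-class operators. Dirr and vom Ende \cite[Open Problem (a)]{DvE} asked about the convexity of $\{\ell(U^*AU)\mid U\text{ unitary}\}$ for an arbitrary bounded functional $\ell$. Some hypothesis is needed, because convexity can fail for $\ell=\Tr(C\,\cdot)$ with $C$ normal \cite{Wes,Zhao}. The counterpart of $C=C^*$ is that $\ell$ be hermitian.

We answer all three questions, the third for hermitian $\ell$. In the following summary, factors act on separable Hilbert spaces.
\begin{enumerate}
\item If $C\in\tc$, $\dim\Hil\ge3$ and $m\le3$, then
\[
 W_C(\bA)=\{\Tr(X\bA)\mid X\in\tc,\ X\emaj C\},
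\]
and this set is convex (Theorem~\ref{thm:main}). Here $\emaj$ is \emph{exact majorization}, which is majorization together with one condition on kernels (Theorem~\ref{thm:kernel}). This implies \eqref{eq:LP} and its extension to triples (Corollary~\ref{cor:LP}).
\item For every nonscalar $C\in\tc$, convexity fails for some quadruple (Example~\ref{ex:four}).
\item The identity in (i) holds for normal hermitian functionals on factors of types II and III, for every $m$ (Theorem~\ref{thm:main}).
\item If $M$ is a factor, $a\in M$, and $\ell$ is \emph{any} bounded hermitian functional on $M$, then $\{\ell(u^*au)\mid u\in M\text{ unitary}\}$ is convex (Theorem~\ref{thm:all}).
\item Statement (iv) fails for triples in $B(\Hil)$, and it fails in $\ell^\infty(\mathbb N,B(\Hil))$ (Examples~\ref{ex:triple} and~\ref{ex:nonfactor}).
\end{enumerate}
Convexity in (i) for $m=2$ is Zhao's theorem. Our proofs use neither that theorem nor \eqref{eq:LP}, but they do use the matrix results of \cite{Wes,AT}.

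Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:cuts} collects facts of Ky Fan type. Section~\ref{sec:interior} shows that the range contains the interior of its closed convex hull. Section~\ref{sec:majorization} proves (i)--(iii). Section~\ref{sec:boundary} treats the boundary for arbitrary hermitian functionals and proves (iv) and (v).

\section{Notation}\label{sec:notation}

Unless stated otherwise, $M$ is a factor on a separable Hilbert space. If $M$ is semifinite, $\tau$ is its trace, equal to $\Tr$ in type I. In type III we set $\tau(p)=\infty$ for every projection $p\ne0$. Thus two projections are equivalent exactly when they have the same trace. We write $p^\perp=1-p$, and $\chi_E(h)$ for spectral projections. The norm-closed ideal generated by the finite projections is $J$. If $M$ is infinite, then $M/J$ is simple and infinite dimensional. We put
\[
 m(M):=\begin{cases}2&\text{if }M\cong M_2(\mathbb C),\\ 3&\text{if }M\cong B(\Hil),\ 3\le\dim\Hil\le\infty,\\ \infty&\text{otherwise.}\end{cases}
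\]

A \emph{functional} is always bounded and hermitian, and a \emph{tuple} $\ba=(a_1,\dots,a_m)$ is finite and consists of selfadjoint elements. A functional has a Jordan decomposition $\ell=\ell_+-\ell_-$, and $|\ell|=\ell_++\ell_-$. Its restriction to a corner $eMe$ is $\ell_e$. Put $(x\cdot\ell)(a):=\ell(x^*ax)$. The \emph{orbit} $\U(\ell)$ consists of the functionals $u\cdot\ell$ with $u\in M$ unitary, and $\K(\ell)$ is its weak* closure. We define
\[
 W_\ell(\ba):=\{\psi(\ba)\mid\psi\in\U(\ell)\}\subseteq\R^m,\qquad \kappa_\ell(h):=\sup W_\ell(h)\quad(h=h^*).
\]
The support function of $W_\ell(\ba)$ is $\xi\mapsto\kappa_\ell(\xi\cdot\ba)$. We say that $\ell$ \emph{maximizes} $h$ if $\ell(h)=\kappa_\ell(h)$.

For $\rho\ge0$, let $L_\rho$ be the closed left ideal $\{x\mid\rho(x^*x)=0\}$. A projection in $L_\rho$ is called \emph{$\rho$-null}. For contractions $x,y$, the Cauchy--Schwarz inequality gives
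\begin{equation}\label{eq:CS}
 \norm{x\cdot\ell-y\cdot\ell}^2\le4\norm{\ell}\,|\ell|\big((x-y)^*(x-y)\big).
\end{equation}

A normal functional on a semifinite factor has the form $\ph=\tau(c\,\cdot)$ for a selfadjoint \emph{density} $c\in L^1(M,\tau)$. On $B(\Hil)$ we identify $\ph$ with its density $C\in\tc$. Let $\lambda^\pm(C)$ list the nonzero eigenvalues of $C_\pm$ in decreasing order, padded with zeros. As in \cite{LP}, $\lambda(X)\prec\lambda(C)$ means that $\Tr X=\Tr C$ and
\begin{equation}\label{eq:partial}
 \sum_{k\le n}\lambda_k^\pm(X)\le\sum_{k\le n}\lambda_k^\pm(C)\qquad\text{for all }n.
\end{equation}
For either sign, $\lambda^\pm(X)$ is \emph{block majorized} by $\lambda^\pm(C)$ if equality holds for infinitely many $n$.

We use without comment that the unitary group of a von Neumann algebra is path connected in norm.

\section{Cuts and nests}\label{sec:cuts}

In this section $\ph$ and $\psi$ are normal functionals, and $c$ is the density of $\ph$ when $M$ is semifinite. The material is in the tradition of Ky Fan's principle and of the majorization theory of Alberti and Uhlmann \cite{AU}. We include proofs because we need all types and both signs.

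A projection $p$ is a \emph{cut} of $\ph$ if $\ph$ maximizes $p$. Since $\kappa_\ph$ is a supremum of normal functionals, the set of projections with $\psi(p)\ge\kappa_\ph(p)$ is strongly closed. In particular, so is the set of cuts.

\begin{lemma}\label{lem:cuts}
Let $p\ne0,1$ be a projection. If $M$ is semifinite, then $p$ is a cut of $\ph$ if and only if
\begin{equation}\label{eq:threshold}
 \chi_{(s,\infty)}(c)\le p\le\chi_{[s,\infty)}(c)\qquad\text{for some }s\in\R.
\end{equation}
In type III, $p$ is a cut if and only if $\ph_+(p^\perp)=\ph_-(p)=0$.
\end{lemma}

We call $s$ a \emph{threshold} of $p$. Condition \eqref{eq:threshold} says that $p$ commutes with $c$ and that the spectrum of $c$ on $p$ lies weakly to the right of its spectrum on $p^\perp$.

\begin{proof}
In type III, the projections other than $0,1$ are mutually unitarily equivalent and strongly dense among all projections. Hence $\kappa_\ph(p)=\norm{\ph_+}$, which gives the claim.

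Suppose \eqref{eq:threshold} holds, and let $q$ be unitarily equivalent to $p$. If $s=0$, then $\ph(q)\le\norm{\ph_+}=\ph(p)$. If $s>0$, then $p$ is finite and
\[
 \ph(q)-s\tau(q)\le\tau((c-s)_+)=\ph(p)-s\tau(p).
\]
If $s<0$, apply this to $-\ph$ and $p^\perp$.

Conversely, let $p$ be a cut. Differentiating $\ph(e^{-ity}pe^{ity})$ at $t=0$ for all $y=y^*$ shows that $p$ commutes with $c$. If \eqref{eq:threshold} fails, then for some $s$ there are nonzero equivalent finite projections $f_1\le p\chi_{(-\infty,s)}(c)$ and $f_2\le p^\perp\chi_{(s,\infty)}(c)$. The projection $p-f_1+f_2$ is unitarily equivalent to $p$ and gives a larger value of $\ph$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:align}
Let $0<p_1<\dots<p_n<1$ be projections and let $\eps>0$. Some normal functional $\theta$ within $\eps$ of $\U(\ph)$ has every $p_i$ as a cut. In the semifinite case, the spectrum of its density can be taken inside that of $c$.
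\end{lemma}

\begin{proof}
If $M$ is finite, take a maximal chain of projections containing every $\chi_{(s,\infty)}(c)$. It consists of cuts, and it has members $r_i$ with $\tau(r_i)=\tau(p_i)$. Choose a unitary with $ur_iu^*=p_i$ and put $\theta=u\cdot\ph$.

If $M$ is infinite and semifinite, replace $c$ by $c\chi_{(\delta,\infty)}(|c|)$ for a small $\delta>0$. This does not enlarge the spectrum, which already contains $0$. The new density has finite support and infinite kernel. Match the finite $p_i$ with cuts $r_i$ of the same trace, as above. Match the $p_i$ with finite complement in the same way, starting from the bottom of the spectrum. Match the others by subdividing the infinite part of the kernel that remains. The successive differences of the two chains are then equivalent, and we conjugate as before.

In type III, compress $\ph_\pm$ to projections $g_\pm$ under their supports, with $\ph_\pm(g_\pm^\perp)$ small and $g_++g_-\ne1$. Then conjugate by a unitary taking $g_+$ under $p_1$ and $g_-$ under $p_n^\perp$.
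\end{proof}

\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item If $\psi(1)=\ph(1)$, $h=h^*$ and $p_t=\chi_{(t,\infty)}(h)$, then
\begin{equation}\label{eq:layer}
 \kappa_\ph(h)-\psi(h)=\int_\R\big(\kappa_\ph(p_t)-\psi(p_t)\big)\,dt.
\end{equation}
\item If $p<q$ are cuts of $\ph$, $e=q-p$, and $f\le e$ is a projection, then $\kappa_\ph(p+f)=\ph(p)+\kappa_{\ph_e}(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $0\le h\le1$. The integrand is measurable because $\U(\ph)$ is separable. For $0<x<1$, the operator $h_{n,x}=\frac1n\sum_{j=0}^{n-1}p_{(j+x)/n}$ is within $1/n$ of $h$. By Lemma~\ref{lem:align}, $\kappa_\ph(h_{n,x})=\frac1n\sum_j\kappa_\ph(p_{(j+x)/n})$. Integrating over $x$ and letting $n\to\infty$ gives $\kappa_\ph(h)=\int_0^1\kappa_\ph(p_t)\,dt$. Now subtract $\psi(h)=\int_0^1\psi(p_t)\,dt$.

(ii) Only the inequality $\le$ for $0<f<e$ needs proof. Apply Lemma~\ref{lem:align} in $eMe$ to obtain $\theta$ within $\eps$ of $\U(\ph_e)$ with $f$ as a cut. The functional $x\mapsto\ph(e^\perp xe^\perp)+\theta(exe)$ is within $\eps$ of $\U(\ph)$. It has $p+f$ as a cut, by Lemma~\ref{lem:cuts} and, in the semifinite case, the condition on spectra. Hence
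\[
 \kappa_\ph(p+f)\le\ph(p)+\theta(f)+\eps\le\ph(p)+\kappa_{\ph_e}(f)+2\eps.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:max}
The functional $\ph$ maximizes $h$ if and only if every $\chi_{(t,\infty)}(h)$ is a cut of $\ph$. If $M$ is semifinite and neither $c$ nor $h$ is scalar, then $W_\ph(h)$ is not a single point.
\end{corollary}

\begin{proof}
For the first claim, use \eqref{eq:layer} with $\psi=\ph$ and the right continuity of $t\mapsto p_t$. If $W_\ph(h)$ is a point and $h$ is not scalar, then some $p_t\ne0,1$ is a cut of both $\ph$ and $-\ph$. By Lemma~\ref{lem:cuts}, $c$ is then scalar.
\end{proof}

A \emph{nest} is a chain $\N$ of projections that contains $0,1$ and is closed under suprema and infima. Its \emph{atoms} are the differences of consecutive members. Its \emph{continuous part} $e_*$ is the complement of the sum of the atoms.

\begin{lemma}\label{lem:nest}
Suppose that every member of a nest $\N$ is a cut of both $\ph$ and $\psi$, and that $\ph=\psi$ on $\N$. Then both functionals commute with the atoms and with $e_*$, and $\ph_{e_*}=\psi_{e_*}$.
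\end{lemma}

\begin{proof}
Commutation follows from Lemma~\ref{lem:cuts}. In type III, every nonzero member of $\N$ dominates the support of $\ph_+$, so this support is zero or lies under an atom. The same holds for $\ph_-$ and $\psi_\pm$, and both restrictions vanish.

In the semifinite case, each $r=\chi_{(s,\infty)}(c)$ is comparable with every member of $\N$. So $r$ belongs to $\N$ or lies between two consecutive members, and therefore $re_*\in\N''$. Thus $ce_*$ is affiliated with $\N''$, and so is $xe_*$, where $x$ is the density of $\psi$. By normality, $\ph=\psi$ on $\N''$. Evaluating at the sign of $(c-x)e_*$ gives $(c-x)e_*=0$.
\end{proof}

\section{Interior points}\label{sec:interior}

We now allow an arbitrary functional $\ell$. It is the sum of a normal part $\ph$ and a singular part $\sigma$. By Takesaki's criterion \cite[Theorem~III.3.8]{Tak}, a positive functional is singular exactly when every nonzero projection has a nonzero null subprojection.

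\begin{lemma}\label{lem:null}
Let $\rho\ge0$ be singular.
\begin{enumerate}
\item Every projection is the sum of a sequence of orthogonal $\rho$-null projections.
\item Every sequence of orthogonal $\rho$-null projections has a subsequence with $\rho$-null sum.
\item Every infinite projection has an infinite $\rho$-null subprojection.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a maximal orthogonal family. For (ii), take uncountably many infinite subsets of $\mathbb N$ with pairwise finite intersections. The values of $\rho$ on the corresponding sums add up to at most $\norm\rho$, so one of them is zero. For (iii), use (i). If no summand is infinite, group the summands into finite sums of trace at least $1$ and apply (ii).
\end{proof}

Let $z_J\in M^{**}$ be the central projection to which an approximate unit of $J$ increases. Splitting $\sigma$ along $z_J$ gives
\begin{equation}\label{eq:split}
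 \ell=\ph+\sigma'+\sigma'',
\end{equation}
where $\sigma'$ is supported by $z_J$ and $\sigma''$ vanishes on $J$. The three terms are supported by orthogonal central projections of $M^{**}$, and $\sigma'=0$ unless $M$ has type II. We write $S(\cdot)$ for the state space.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item $\K(\ell)=\K(\ph)+\K(\sigma')+\K(\sigma'')$.
\item If $M$ is infinite and $\theta$ vanishes on $J$, then $\K(\theta)=\norm{\theta_+}S(M/J)-\norm{\theta_-}S(M/J)$.
\item $\K(\sigma')=\norm{\sigma'_+}S(M)-\norm{\sigma'_-}S(M)$.
\item If $M$ has type II, then $\K(\ph)$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Three unitaries of $M$ can be patched along the central projections into one unitary of $M^{**}$. By Kaplansky's density theorem, this is a strong limit of unitaries of $M$. This proves $\supseteq$. The other inclusion holds because the right side is compact.

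(ii), (iii) Put $I=J$ in (ii). In (iii), assume $M$ has type II and put $I=0$ and $\theta=\sigma'$. The inclusions $\subseteq$ are clear. Fix states $\omega_\pm$ of $M/I$, a finite set $F\subseteq M$, and $\eps>0$.

The algebra $M/I$ is prime and antiliminal, so its pure states are weak* dense in its state space \cite[11.2.4]{Dix}. Every pure state $\omega$ can be excised \cite[Proposition~2.2]{AAP}: there is a positive $b$ of norm one with $\norm{b(x-\omega(x))b}$ as small as we please for $x\in F$. Lift $b$ to a positive contraction and take its spectral projection for $[\frac12,1]$. In this way we obtain projections $g_\pm\notin I$ with
\begin{equation}\label{eq:excise}
 \norm{g_\pm(x-\omega_\pm(x))g_\pm}_{M/I}<\eps\qquad(x\in F).
\end{equation}
They can be taken orthogonal. Indeed, subdivide $g_+$ to make $\omega_-(g_+)$ small, and then construct $g_-$ in $g_+^\perp Mg_+^\perp$.

Choose a selfadjoint contraction $y$ with $\theta(y)>\norm\theta-\eps$, and set $P_+=\chi_{(0,1]}(y)$ and $P_-=P_+^\perp$. Then $\theta_\pm(P_\pm^\perp)<\eps$. We shrink $P_\pm$ while keeping these inequalities. In (ii), remove an infinite projection on which $|\theta|$ is small, so that $1-P_+-P_-$ becomes infinite. In (iii), first make $P_\pm$ finite, which is possible because $\theta_\pm$ are supported by $z_J$. Then use Lemma~\ref{lem:null}(i) to arrange $\tau(P_\pm)\le\tau(g_\pm)$.

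In both cases some unitary $u$ satisfies $uP_\pm u^*\le g_\pm$. By \eqref{eq:CS} and \eqref{eq:excise}, $(u\cdot\theta_\pm)(x)=\norm{\theta_\pm}\omega_\pm(x)+O(\sqrt\eps)$ for $x\in F$.

(iv) It suffices to show that each convex combination $x=\sum_jt_ju_jcu_j^*$ is a weak limit in $L^1$ of unitary conjugates of $c$. By truncation we may assume that $c$ has finite support. The operators $c$ and $u_jcu_j^*$ then live in a finite corner and are unitarily equivalent there. So we may assume $\tau(1)=1$.

Take maximal chains $(r_t)$ and $(f_t)$ of cuts of $c$ and $x$, indexed by trace. For $1\le k\le n$, let $\gamma_k$ be the mean of $c$ on $r_{k/n}-r_{(k-1)/n}$, and let $\xi_k$ be the mean of $x$ on $e_k=f_{k/n}-f_{(k-1)/n}$. The resulting step functions $c_n,x_n$ converge to $c,x$ in $L^1$. Since $\tau(xf_t)\le\kappa_\ph(f_t)=\tau(cr_t)$, with equality at $t=1$, the vector $\xi$ is majorized by $\gamma$. Horn's theorem \cite{Horn} gives a hermitian matrix $(b_{jk})$ with eigenvalues $\gamma$ and diagonal $\xi$.

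Write $M=M_n(\mathbb C)\otimes Q$ with the $e_k$ as diagonal matrix units, and let $v\in Q$ be a Haar unitary. The matrices $(b_{jk}v^{N(j-k)})_{j,k}$ are unitarily equivalent to $c_n$, and they converge weakly to $x_n$ as $N\to\infty$.
\end{proof}

The next lemma passes from the weak* closure back to the orbit. Its maximal rank argument is borrowed from the theory of locally linearly dependent operators; see \cite{BS}.

\begin{lemma}\label{lem:transverse}
Let $\A=M/I$ be infinite dimensional, where $I=0$ or $I=J$, and let $\ell$ vanish on $I$. Suppose that $\K=\K(\ell)$ is convex and that the scalars are the only selfadjoint elements of $\A$ constant on $\K$. Then $\intr\K(\ba)\subseteq W_\ell(\ba)$ for every tuple $\ba$.
\end{lemma}

\begin{proof}
We work in $\A$. Let $z\in\intr\K(\ba)$, so that $1,a_1,\dots,a_m$ are linearly independent. Put $\K_z=\{\psi\in\K\mid\psi(\ba)=z\}$. A selfadjoint $b$ that vanishes on $\K_z$ must lie in $\spn(1,\ba)$. Otherwise the convex set $\K(\ba,b)\subseteq\R^{m+1}$ would have nonempty interior. That interior would project onto $\intr\K(\ba)$, and $b$ would not be constant on $\K_z$.

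For $\psi\in\K_z$ and $\xi\in\R^m$, let $D_\psi\xi$ be the functional $y\mapsto\psi(i[\xi\cdot\ba,y])$. Choose $\psi\in\K_z$ for which $D_\psi$ has maximal rank. We claim that $D_\psi$ is injective.

Suppose that $D_\psi\xi=0$ with $\xi\ne0$, and put $h=\xi\cdot\ba$. For every $\psi'\in\K_z$, the vector $D_{\psi'}\xi$ lies in the range of $D_\psi$. If it did not, $D_{(1-t)\psi+t\psi'}$ would have larger rank for small $t>0$. Hence $i[h,y]$ vanishes on $\K_z$ whenever $y=y^*$ is annihilated by the range of $D_\psi$. Such $y$ form a subspace of finite codimension, so by the first paragraph $y\mapsto[h,y]$ has finite rank.

Thus the commutant $\mathcal B$ of $h$ has finite codimension in $\A$. Its action on $\A/\mathcal B$ by left multiplication therefore has a nonzero kernel. So there is $0\ne b\in\mathcal B$ with $b[h,y]=[h,by]=0$ for all $y$. Replacing $y$ by a product gives $b\A[h,y]=0$. As $\A$ is prime, $h$ is central and hence scalar. This contradiction proves the claim.

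We can now choose selfadjoint $y_1,\dots,y_m$ with $\psi(i[a_j,y_k])=\delta_{jk}$. For $t\in\R^m$ put $u_t=\exp(i\sum_kt_ky_k)$, which lifts to a unitary of $M$. Then $\psi(u_t^*\ba u_t)=z+t+O(|t|^2)$. Fix $r>0$ such that the error is at most $r/2$ for $|t|\le r$. The elements $u_t^*a_ju_t$ with $|t|\le r$ form a norm compact set, so some $\theta\in\U(\ell)$ satisfies $|(\theta-\psi)(u_t^*\ba u_t)|\le r/2$ on this ball. The map $t\mapsto t+z-\theta(u_t^*\ba u_t)$ sends the ball into itself. By Brouwer's theorem it has a fixed point $t$, and then $(u_t\cdot\theta)(\ba)=z$.
\end{proof}

\begin{theorem}\label{thm:interior}
If $\ell$ is a functional on $M$ and $\ba$ has length $m\le m(M)$, then $W_\ell(\ba)$ contains the interior of its closed convex hull.
\end{theorem}

\begin{proof}
Let $z$ lie in this interior. Then $1,a_1,\dots,a_m$ are linearly independent. If $M$ is finite dimensional, then $W_\ell(\ba)$ is compact, and it is convex by \cite{Wes,AT}. So assume that $M$ is infinite dimensional.

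\step{Case 1. $M=B(\Hil)$ and $\ph=\Tr(C\,\cdot)\ne0$.}
Fix an orthonormal eigenbasis for $C$. Let $P_n$ project onto the first $n$ vectors, and let $G_n$ be the group of unitaries that are the identity on $P_n^\perp\Hil$. For $n\ge3$, the set $V_n=\{(U\cdot\ph)(\ba)\mid U\in G_n\}$ is a translate of a range of $n\times n$ matrices, so it is convex by \cite{AT}. The $V_n$ increase, and their union is dense in $K_1=\K(\ph)(\ba)$ because $\bigcup G_n$ is strongly dense in the unitary group. (A density argument of this kind also appears in \cite{Zhao}.) Thus $K_1$ is convex, and it has interior by Corollary~\ref{cor:max}.

By Lemma~\ref{lem:closure}, $K_2=\K(\sigma)(\ba)$ is convex and $\overline{W_\ell(\ba)}=K_1+K_2$. Hence $z=z_1+z_2$ with $z_1\in\intr K_1$ and $z_2\in K_2$. For some $\eps>0$ and all large $n$, the set $V_n$ contains the ball of radius $3\eps$ about $z_1$. Fix such an $n$ with $\norm{CP_n^\perp}_1\sum_j\norm{a_j}<\eps$.

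Choose a unitary $V$ with $|(V\cdot\sigma)(\ba)-z_2|<\eps$. Since $\sigma$ vanishes on compact operators, a finite rank change lets us assume $VP_n=P_n$. For $U\in G_n$ we then have $(UV\cdot\ell)(\ba)=(U\cdot\ph)(\ba)+b$, where $b$ is independent of $U$ and $|b-z_2|<3\eps$. So $z-b\in V_n$, and $z\in W_\ell(\ba)$.

\step{Case 2. All other cases.}
By Lemma~\ref{lem:closure}, $\K(\ell)$ is convex. It is not a single point, because $\K(\ell)(\ba)$ has interior. If $\ell$ vanishes on $J$, then Lemma~\ref{lem:closure}(ii) shows that Lemma~\ref{lem:transverse} applies with $I=J$. Otherwise $M$ has type II, and either $\sigma'\ne0$ or the density of $\ph$ is not scalar. Then Lemma~\ref{lem:closure}(i),(iii) and Corollary~\ref{cor:max} show that Lemma~\ref{lem:transverse} applies with $I=0$.
\end{proof}

\section{Exact majorization and convexity}\label{sec:majorization}

Functionals in this section are normal.

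\begin{definition}
We say that $\psi$ is \emph{majorized} by $\ph$, written $\psi\prec\ph$, if $\psi(h)\le\kappa_\ph(h)$ for all $h=h^*$. We say that $\psi$ is \emph{exactly majorized} by $\ph$, written $\psi\emaj\ph$, if for each $h=h^*$ there is a unitary $u$ with $\psi(h)\le\ph(u^*hu)$.
\end{definition}

Both relations force $\psi(1)=\ph(1)$. For fixed $\ph$, each defines a convex set of functionals $\psi$.

\subsection{Factors}

Let $\psi\prec\ph$. Call a projection \emph{tight} if $\psi(p)=\kappa_\ph(p)$. Tight projections are cuts of $\psi$, and they form a strongly closed set containing $0$ and $1$. Hence a maximal chain of tight projections is a nest. We decompose along such a nest and apply Theorem~\ref{thm:interior} on each atom. This extends the block decomposition of maximizers in \cite[Proposition~5.12]{LP}.

\begin{proposition}\label{prop:nest}
Let $\psi\prec\ph$ and let $\N$ be a maximal chain of tight projections. The following are equivalent.
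\begin{enumerate}
\item $\psi\emaj\ph$.
\item Some $\theta\in\U(\ph)$ has every member of $\N$ as a cut.
\item $\psi(\ba)\in W_\ph(\ba)$ for every tuple of length $m\le m(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(iii)$\Rightarrow$(i). Take $m=1$.

(i)$\Rightarrow$(ii). Let $(p_n)$ be strongly dense in $\N$ and put $h=\sum2^{-n}p_n$. Some $\theta\in\U(\ph)$ satisfies $\theta(h)\ge\psi(h)=\sum2^{-n}\kappa_\ph(p_n)$. So each $p_n$ is a cut of $\theta$, and hence so is each member of $\N$.

(ii)$\Rightarrow$(iii). We have $\theta=\psi$ on $\N$, so Lemma~\ref{lem:nest} applies. Let $e=q-p$ be an atom and let $0<f<e$ be a projection. By maximality, $p+f$ is not tight. Lemma~\ref{lem:kappa}(ii) gives
\[
 \psi(f)<\kappa_\theta(p+f)-\theta(p)=\kappa_{\theta_e}(f).
\]
Since $\psi(e)=\theta(e)$, formula \eqref{eq:layer} yields
\begin{equation}\label{eq:strict}
 \psi(h)<\kappa_{\theta_e}(h)\qquad\text{for every nonscalar selfadjoint }h\in eMe.
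\end{equation}

Suppose first that $e,ea_1e,\dots,ea_me$ are linearly independent for some atom $e$. For $h=\xi\cdot\ba$ with $\xi\ne0$, block diagonal unitaries and \eqref{eq:strict} give
\[
 \kappa_\ph(h)\ge\theta(e_*he_*)+\sum_{e'\text{ atom}}\kappa_{\theta_{e'}}(e'he')>\psi(h).
\]
So $\psi(\ba)$ is interior to the closed convex hull of $W_\ph(\ba)$, and Theorem~\ref{thm:interior} finishes the proof.

Otherwise, for each atom $e$ choose a subtuple $\mathbf b$ of $e\ba e$ such that $e,\mathbf b$ is a basis of $\spn(e,e\ba e)$. Its length is at most $m-1$, which is at most $m(eMe)$. By \eqref{eq:strict} and Theorem~\ref{thm:interior}, there is a unitary $u_e\in eMe$ such that $u_e\cdot\theta_e$ and $\psi$ agree on $\mathbf b$. They also agree on $e$, and hence on $e\ba e$. By Lemma~\ref{lem:nest}, the unitary $u=e_*+\sum_eu_e$ satisfies $(u\cdot\theta)(\ba)=\psi(\ba)$.
\end{proof}

Every element of $\U(\ph)$ is exactly majorized by $\ph$. The proposition therefore gives our first main theorem.

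\begin{theorem}\label{thm:main}
Let $\ph$ be a normal hermitian functional on a factor $M$, and let $\ba$ have length $m\le m(M)$. Then
\[
 W_\ph(\ba)=\{\psi(\ba)\mid\psi\text{ normal},\ \psi\emaj\ph\}.
\]
In particular, $W_\ph(\ba)$ is convex.
\end{theorem}

\begin{corollary}\label{cor:vN}
Let $\ph$ be a normal functional on any von Neumann algebra $M$ on a separable Hilbert space. If $m\le m(M_i)$ for every direct summand $M_i$ that is a factor, then $W_\ph(\ba)$ is convex. This always holds for $m=2$.
\end{corollary}

\begin{proof}
The algebra is a direct sum of factors and an algebra with diffuse center, and $W_\ph(\ba)$ is the sum of the corresponding ranges. So we may assume that the center is diffuse. Given unitaries $u,v$, consider $uz+vz^\perp$ for central projections $z$. By Lyapunov's theorem on nonatomic vector measures, the resulting points form a convex subset of $W_\ph(\ba)$. It contains the points given by $u$ and $v$.
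\end{proof}

\subsection{Trace-class operators}

We now make $\emaj$ explicit on $B(\Hil)$. In finite dimensions it coincides with $\prec$ by compactness, so let $\dim\Hil=\infty$. Ky Fan's principle gives
\begin{equation}\label{eq:KyFan}
 \kappa_C(p)=\begin{cases}\sum_{k\le n}\lambda^+_k(C)&\text{if }\rank p=n<\infty,\\ \Tr C_+-\sum_{k>n}\lambda_k^-(C)&\text{if }\rank p^\perp=n<\infty,\\ \Tr C_+&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:layer}, $X\prec C$ is therefore equivalent to $\lambda(X)\prec\lambda(C)$. If moreover $\norm X_1=\norm C_1$, then $\Tr X_\pm=\Tr C_\pm$, and so $\rank X_\pm\ge\rank C_\pm$. In that case we put
\[
 d_\pm:=\begin{cases}\rank X_\pm-\rank C_\pm&\text{if }\rank C_\pm<\infty,\\0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:kernel}
Let $X,C\in\tc$ and $\dim\Hil=\infty$. Then $X\emaj C$ if and only if $\lambda(X)\prec\lambda(C)$ and one of the following holds.
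\begin{enumerate}
\item $\norm X_1<\norm C_1$.
\item $\norm X_1=\norm C_1$ and
\[
 \dim\ker X+d_++d_-\le\dim\ker C,
\]
with equality if $\lambda^\pm(X)$ is block majorized by $\lambda^\pm(C)$ for both signs.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $X\prec C$. We determine when Proposition~\ref{prop:nest}(ii) holds.

\step{Case 1. $\norm X_1<\norm C_1$.}
A tight projection satisfies $\kappa_C(p)\le\Tr X_+<\Tr C_+$. By \eqref{eq:KyFan}, it has rank $n<\rank C_+$ or corank $n<\rank C_-$, and $n$ is bounded. So $\N$ is finite. The eigenvectors of $C$ provide a chain of cuts with the same ranks and coranks, and a unitary carries this chain onto $\N$. Thus $X\emaj C$.

\step{Case 2. $\norm X_1=\norm C_1$.}
Let $R_\pm$ be the supports of $X_\pm$. The projections $R_+$ and $R_-^\perp$ are tight, and we choose $\N$ to contain them. An operator $D\in\U(C)$ has these two as cuts exactly when
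\[
 D=D_+\oplus0\oplus(-D_-)\quad\text{on}\quad R_+\Hil\oplus\ker X\oplus R_-\Hil,
\]
where $D_\pm\ge0$ has the same nonzero eigenvalues as $C_\pm$. Every projection between $R_+$ and $R_-^\perp$ is then a cut. Conversely, an operator of this form lies in $\U(C)$ exactly when
\begin{equation}\label{eq:count}
 \dim\ker X+\dim\ker D_++\dim\ker D_-=\dim\ker C.
\end{equation}

The members of $\N$ strictly below $R_+$ are cuts of $X$, so they have finite rank. By maximality, their ranks are precisely the integers $0\le n<\rank X_+$ that give equality in \eqref{eq:partial} for the sign $+$. They are all cuts of $D$ exactly when $D_+$ is block diagonal and the atoms under $R_+$ receive the eigenvalues $\lambda^+(C)$ in order. There are three possibilities.
\begin{itemize}
\item If $X_+$ has finite rank, then block majorization holds and $\dim\ker D_+=d_+$.
\item If $X_+$ has infinite rank and block majorization holds, then $C_+$ has infinite rank and finite atoms exhaust $R_+$. Hence $\dim\ker D_+=0=d_+$.
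\item If block majorization fails, then the largest member of $\N$ strictly below $R_+$ has rank less than $\rank C_+$, and the last atom under $R_+$ is infinite. On this atom, $D_+$ may be any positive operator with the remaining nonzero eigenvalues. Its nullity is infinite if $\rank C_+<\infty$ and is arbitrary otherwise. In both cases the possible nullities are exactly those $\ge d_+$.
\end{itemize}
The same analysis applies independently to $D_-$. Thus \eqref{eq:count} can be achieved exactly when (ii) holds.
\end{proof}

For example, if $C$ is positive and injective, then $X\emaj C$ means that $X$ is injective and $\lambda(X)\prec\lambda(C)$. We also obtain an inclusion criterion in the spirit of \cite{GS}, and we recover \eqref{eq:LP} for triples.

\begin{corollary}\label{cor:LP}
Let $X,C\in\tc$, $\dim\Hil=\infty$ and $1\le m\le3$.
\begin{enumerate}
\item $W_X(\bA)\subseteq W_C(\bA)$ for every $m$-tuple $\bA$ if and only if $X\emaj C$.
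\item $W_{\Orb(C)}(\bA)=\{\Tr(Y\bA)\mid Y\in\tc,\ \lambda(Y)\prec\lambda(C)\}$ for every $m$-tuple $\bA$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:main} and the definition of $\emaj$. In (ii), the inclusion $\subseteq$ is clear. For the other, given $Y\prec C$ it suffices to find $C'\in\Orb(C)$ with $Y\emaj C'$. If $C$ has finite rank or $\norm Y_1<\norm C_1$, then $C'=C$ works by Theorem~\ref{thm:kernel}. Otherwise, $\Orb(C)$ contains operators of every nullity \cite[Proposition~3.1]{LP}, and we choose one that gives equality in Theorem~\ref{thm:kernel}(ii).
\end{proof}

\begin{example}\label{ex:four}
The bound $m(M)$ cannot be raised for any nonscalar $C\in\tc$, in any dimension. After replacing $C$ by $-C$ if necessary, its spectrum has two largest points $\alpha>\beta$, both are eigenvalues, and $\alpha$ has finite multiplicity $k$. Take projections $p<q$ of ranks $k-1$ and $k+1$. Let $A_1,A_2,A_3$ be the Pauli matrices on $(q-p)\Hil$, extended by zero, and let $A_4=p+q$.

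By Corollary~\ref{cor:max}, $X\in\U(C)$ maximizes $A_4$ exactly when $p$ and $q$ are cuts of $X$. The compressions of these $X$ to $(q-p)\Hil$ are all the hermitian matrices with eigenvalues $\alpha,\beta$. So $W_C(\bA)$ meets a hyperplane in a sphere of radius $\alpha-\beta$, and it is not convex. If $\dim\Hil=2$, then $A_4=I$ can be omitted.
\end{example}

\section{Boundary points and arbitrary hermitian functionals}\label{sec:boundary}

We return to an arbitrary functional $\ell=\ph+\sigma$. In view of Theorem~\ref{thm:interior}, convexity for pairs will follow once we know that the elements of $\U(\ell)$ maximizing a given $h$ form a connected set. We need one lemma for the singular part and one for the normal part. The first moves a singular functional into a null projection, by a rotation reminiscent of Kuiper's \cite{Kui}.

\begin{lemma}\label{lem:rotate}
Let $\rho_1,\dots,\rho_r$ be singular positive functionals with sum $\rho$. Let $\mu_1,\dots,\mu_r$ be distinct reals and let $h=h^*$. Consider the linear space
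\begin{equation}\label{eq:E}
 \E:=\{x\in M\mid(h-\mu_i)x\in L_{\rho_i}\text{ for all }i\}.
\end{equation}
Suppose that $1$ and a unitary $u$ belong to $\E$. Then there are norm continuous paths of unitaries in $\E$, starting at $1$ and at $u$, whose endpoints differ by an element of $L_\rho$.
\end{lemma}

\begin{proof}
Discard the $\rho_i$ that vanish. If none remain, then $L_\rho=M$ and there is nothing to prove. Put $\tilde\rho=\rho+u\cdot\rho$, which is singular. We first construct a partial isometry $T\in\E$ such that $1-T^*T$ is $\rho$-null and $TT^*$ is $\tilde\rho$-null.

Take $\delta>0$ smaller than half the distance between any two $\mu_i$. Fix $i$ and put $p_n=\chi_{(\mu_i-\delta/n,\,\mu_i+\delta/n)}(h)$. Since $1\in\E$, each $p_n^\perp$ is $\rho_i$-null. So $p_n\ne0$, and $p_n$ is infinite in types I and III. For small $\delta$, either all the $p_n$ are infinite, or $M$ has type II and all are finite.

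Choose orthogonal nonzero projections $d_n\le p_n$, infinite in the first case. They can be obtained by subdividing $\bigwedge p_n$ if that projection is large enough, and otherwise by grouping the differences $p_k-p_{k+1}$. By Lemma~\ref{lem:null}, after shrinking the $d_n$ and passing to a subsequence, we may also assume that $\sum d_n$ is $\tilde\rho$-null.

Lemma~\ref{lem:null}(i) gives projections $g_n\le p_1$ that decrease to $0$, with each $g_n^\perp$ being $\rho_i$-null. Passing to a subsequence, we have $\tau(g_n)\le\tau(d_n)$. Let $T_i\in p_1Mp_1$ be a partial isometry with initial projection $g_1$ that takes each $g_n-g_{n+1}$ into $d_n$. Then $T_i-T_ig_n\in L_{\rho_i}$ and $\norm{(h-\mu_i)T_ig_n}\le\delta/n$, so $(h-\mu_i)T_i\in L_{\rho_i}$. The projections $p_1$ belonging to different indices are orthogonal, so $T_i\in L_{\rho_j}$ for $j\ne i$. Hence $T=\sum_iT_i$ has the required properties.

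Now let $y\in\{1,u\}$. The projection $q=y^*TT^*y$ is $\rho$-null. The element $x=y^*Tq^\perp$ satisfies $x=qxq^\perp$, so $x^2=0$. Modulo the left ideal $L_\rho$ we have
\[
 x\equiv y^*T,\qquad x^*\equiv0,\qquad x^*x=q^\perp T^*Tq^\perp\equiv1.
\]
Thus $b=x-x^*$ satisfies $b\equiv x$ and $b^2\equiv bx\equiv-1$. It follows that
\[
 ye^{tb}\equiv y\cos t+T\sin t\qquad(0\le t\le\pi/2).
\]
Since $L_\rho\subseteq\E$, these unitaries lie in $\E$. For both choices of $y$, the endpoint is congruent to $T$.
\end{proof}

\begin{lemma}\label{lem:intertwine}
Let $h=h^*$ be nonscalar, let $\ph$ be normal, and let $R$ be the support of $|\ph|$. Suppose that $\ph$ and $u\cdot\ph$ both maximize $h$, where $u$ is unitary.
\begin{enumerate}
\item There is a partial isometry $v$ commuting with $h$ such that $v^*v=R$, $vv^*=uRu^*$ and $v\cdot\ph=u\cdot\ph$. In type III one may take $v=uR$.
\item There are at most two eigenprojections $e_j$ of $h$ for which $Re_j$ is infinite. If $e$ is their sum, then $ve^\perp$ extends to a unitary of $e^\perp Me^\perp$ commuting with $h$.
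\end{enumerate}
\end{lemma}

\begin{proof}
Let $\N$ be the nest of the projections $\chi_{(t,\infty)}(h)$ and $\chi_{[t,\infty)}(h)$. Its atoms are the eigenprojections $E_\lambda$ of $h$. By Corollary~\ref{cor:max}, its members are cuts of both functionals.

If $M$ is infinite, let $\beta_-\le\beta_+$ be the endpoints of the spectrum of $h$ in $M/J$, and let $R_\pm$ be the supports of $\ph_\pm$. By Lemma~\ref{lem:cuts}, every infinite cut dominates $R_+$. This and the symmetric statement give
\begin{equation}\label{eq:supports}
 R_+\le\chi_{[\beta_+,\infty)}(h),\qquad R_-\le\chi_{(-\infty,\beta_-]}(h),
\end{equation}
and the same inequalities hold for $uR_\pm u^*$.

(i) In type III, the right sides of \eqref{eq:supports} are $\chi_{\{\beta_\pm\}}(h)$, so $uR$ commutes with $h$. Now let $M$ be semifinite. Let $f_s$ be the eigenprojections of the density $c$, and put $f_*=1-\sum_sf_s$. A prime will denote conjugation by $u$. We make three observations.

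First, $ce_*=c'e_*$ by Lemma~\ref{lem:nest}.

Second, $uf_*E_\lambda u^*=f_*'E_\lambda$. To see this, let $p\in\N\setminus\{0,1\}$, so that $p$ and $u^*pu$ are cuts of $\ph$. If they have different thresholds, then they are comparable, and either both are finite or both have finite complement. Being unitarily equivalent, they are then equal. If they have a common threshold $s$, they differ only under $f_s$. In both cases $pf_*=u^*puf_*$, which gives the claim.

Third, $\tau(f_sE_\lambda)=\tau(f_s'E_\lambda)$ for $s\ne0$. If $s>0$ and $r$ is $\chi_{(s,\infty)}(c)$ or $\chi_{[s,\infty)}(c)$, then $r$ and $r'$ are finite and comparable with each $p\in\N$. So $\tau(pr)=\min\{\tau(p),\tau(r)\}=\tau(pr')$, and we take differences. For $s<0$, use complements.

Let $v_{s,\lambda}$ be a partial isometry from $f_sE_\lambda$ onto $f_s'E_\lambda$. Then
\[
 v=Re_*+\sum_\lambda uf_*E_\lambda+\sum_\lambda\sum_{s\ne0}v_{s,\lambda}
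\]
commutes with $h$, has the required initial and final projections, and satisfies $vcv^*=c'$.

(ii) If $M$ is infinite, then \eqref{eq:supports} shows that the $e_j$ can belong only to the eigenvalues $\beta_\pm$. It also shows that $e^\perp$ is a sum of orthogonal spectral projections $z$ of $h$ with $Rz$ finite. If $M$ is finite, there are no $e_j$ and we take $z=1$. Equivalent finite projections in a von Neumann algebra are unitarily equivalent. So each $vz$ extends to a unitary of $z(\{h\}'\cap M)$, and we add these unitaries.
\end{proof}

\begin{proposition}\label{prop:connected}
For every functional $\ell$ on a factor and every $h=h^*$, the set
\[
 \F:=\{\psi\in\U(\ell)\mid\psi(h)=\kappa_\ell(h)\}
\]
is empty or connected in the norm topology.
\end{proposition}

\begin{proof}
We may assume that $h$ is not scalar and that $\ell\in\F$. By Lemma~\ref{lem:closure}, $u\cdot\ell\in\F$ exactly when two conditions hold. One is that $u\cdot\ph$ maximizes $h$. The other is that $(u\cdot\omega)(h-\mu)=0$ for each nonzero $\omega\in\{\sigma'_\pm,\sigma''_\pm\}$. Here $\mu$ is the largest point (for the sign $+$) or the smallest point (for the sign $-$) of the spectrum of $h$, taken in $M$ for $\sigma'$ and in $M/J$ for $\sigma''$. Since $h-\mu$ is semidefinite in the relevant algebra, this condition says that $(h-\mu)u\in L_\omega$.

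Adding together the functionals $\omega$ that share the same $\mu$, we obtain nonzero $\rho_i$ and distinct $\mu_i$ with $\rho=\sum\rho_i=|\sigma|$. With $\E$ as in \eqref{eq:E},
\begin{equation}\label{eq:F}
 u\cdot\ell\in\F\iff u\cdot\ph\text{ maximizes }h\text{ and }u\in\E.
\end{equation}

Let $R$ and $e_j$ be as in Lemma~\ref{lem:intertwine}. By part (i) of that lemma, the $e_j$ do not depend on the choice of $\ell\in\F$. Put $\nu_j(\ell)=\tau(R^\perp e_j)$. We will show that the members of $\F$ with certain fixed values of the $\nu_j$ form a dense, path connected subset.

\step{Step 1. Density.}
It suffices to approximate $\ell$. Given $\eps>0$, subdivide $Re_j$ to find infinite projections $G_j\le Re_j$ with $|\ell|(G_j)<\eps$.

Suppose that $R^\perp$ is infinite. The fixed values will be $\nu_j=\infty$. Let $w$ be an isometry that is the identity off $\sum G_j$ and takes each $G_j$ onto a subprojection with infinite complement in $G_j$. By Lemma~\ref{lem:null}(iii), there is an infinite $|\ell|$-null projection $q\le R^\perp$. Then $wq^\perp$ extends to a unitary, so $w\cdot\ell\in\U(\ell)$. Since $w$ commutes with $h$, we have $w\cdot\ell\in\F$. Also $\nu_j(w\cdot\ell)=\infty$, and $\norm{w\cdot\ell-\ell}=O(\sqrt\eps)$ by \eqref{eq:CS}.

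Suppose that $R^\perp$ is finite. By Lemma~\ref{lem:intertwine}(ii), $\nu=\sum_j\nu_j$ is constant on $\F$. So there is nothing to do unless there are two projections $e_1,e_2$ and $\nu>0$. The fixed value of $\nu_1$ will be $\nu/2$ in type II and $\lfloor\nu/2\rfloor$ in type I. Say that $\nu_1(\ell)$ exceeds it by $t>0$; the opposite case is symmetric. There is an $|\ell|$-null projection $q\le R^\perp e_1$ of trace $t$. In type I this is automatic, and in type II it follows from Lemma~\ref{lem:null}(i) because $t<\nu_1(\ell)$.

Choose $q'\le G_2$ of trace $t$. Let $w$ be a partial isometry that vanishes on $q$, takes $G_1$ onto $G_1+q$, takes $G_2$ onto $G_2-q'$, and is the identity elsewhere. It commutes with $h$ and extends to a unitary. As before, $w\cdot\ell$ lies in $\F$, has the required values of $\nu_j$, and is within $O(\sqrt\eps)$ of $\ell$.

\step{Step 2. Matching the normal parts.}
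Let $\ell$ and $u\cdot\ell$ be members of $\F$ with the same values of the $\nu_j$. We must join them by a path in $\F$. The partial isometry $v$ of Lemma~\ref{lem:intertwine} now extends to a unitary $\tilde v$ commuting with $h$. The unitaries commuting with $h$ form a path connected group that preserves $\F$, so we may replace $u$ by $\tilde v^*u$. Then $u\cdot\ph=\ph$. In the semifinite case $u$ commutes with the density $c$, and in type III we have $uR=R$.

\step{Step 3. Making $u$ trivial on a corner.}
Let $f$ be an eigenprojection of $c$, or let $f=R^\perp$ in type III. Then $f$ commutes with $h$ and $u$, so $f$, $fu$ and $f^\perp u$ lie in $\E$. Apply Lemma~\ref{lem:rotate} in $fMf$ to the unitary $fu$, and add $f^\perp u$ to both paths. The resulting unitaries fix $\ph$ and lie in $\E$. By \eqref{eq:F}, they give paths in $\F$ starting at $u\cdot\ell$ and $(f+f^\perp u)\cdot\ell$. The two final unitaries differ by an element of $L_\rho$, so these paths end at the same functional. We may therefore assume $uf=f$. This completes the proof in type III. In the semifinite case, we can repeat the procedure for finitely many eigenprojections.

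\step{Step 4. The rest of the spectrum of $c$.}
Fix $i$. The cuts $p_n=\chi_{(\mu_i+1/n,\infty)}(h)$ increase and are $\rho_i$-null. We claim that $p_nw\in L_{\rho_i}$ for all $n$ and all unitaries $w$ commuting with $c$, provided that $w$ is the identity on at most one specified eigenprojection.

We may assume $p_n\ne0$ for large $n$. Let $s_n$ be the least point of the spectrum of $c$ on $p_n$. Then $s_n$ is a threshold of $p_n$, and the sequence $(s_n)$ is nonincreasing. If it is eventually equal to some $s$, we specify $\chi_{\{s\}}(c)$. Then $w$ commutes with $p_n$ for large $n$, and the claim follows. Otherwise, for each $n$ there is $k$ with $s_k<s_n$. The projection $r=\chi_{[s_n,\infty)}(c)$ satisfies $p_n\le r\le p_k$, so $p_nw=p_nwr\in L_{\rho_i}$. This proves the claim.

The same argument applies to the cuts $\chi_{(-\infty,\mu_i-1/n]}(h)$ of $-\ph$. Letting $n\to\infty$, the two conclusions give $(h-\mu_i)w\in L_{\rho_i}$. Thus there are finitely many eigenprojections of $c$ such that every unitary commuting with $c$ and trivial on them lies in $\E$. These unitaries form a path connected group. By Step~3 we may assume that $u$ belongs to it, and \eqref{eq:F} gives a path in $\F$ from $u\cdot\ell$ to $\ell$.
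\end{proof}

We can now prove the second main theorem.

\begin{theorem}\label{thm:all}
Let $M$ be a factor on a separable Hilbert space, for instance $B(\Hil)$. For every bounded hermitian functional $\ell$ on $M$ and every $a\in M$, the set
\[
 \{\ell(u^*au)\mid u\in M\text{ unitary}\}
\]
is convex.
\end{theorem}

\begin{proof}
Identify the set with $W=W_\ell(\ba)$, where $\ba$ consists of the real and imaginary parts of $a$. Let $K=\overline{\conv}\,W$. The open segment between two points of $W$ lies either in $\intr K$ or on a supporting line of $K$. In the first case it lies in $W$ by Theorem~\ref{thm:interior}. In the second, let $\xi$ be an outer normal of the line and put $h=\xi\cdot\ba$. The intersection of $W$ with the line is $\{\psi(\ba)\mid\psi\in\F\}$. It is connected by Proposition~\ref{prop:connected}, so it contains the segment.
\end{proof}

For normal functionals, Theorem~\ref{thm:main} allows triples and Corollary~\ref{cor:vN} allows any von Neumann algebra. Neither extension survives without normality. In both examples below, $\omega$ is a free ultrafilter on $\mathbb N$.

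\begin{example}\label{ex:triple}
Let $C=\diag(2^{-n})$ in an orthonormal basis $(\xi_n)$, and put $\eta_n=(\xi_{2n-1}+\xi_{2n})/\sqrt2$. Define
\[
 \ell(T)=\Tr(CT)+\lim_\omega\langle T\eta_n,\eta_n\rangle.
\]
Let $A_3=C$, and define $B=A_1+iA_2$ by $B\xi_{2n-1}=2\xi_{2n}$ and $B\xi_{2n}=0$. By the Cauchy--Schwarz inequality, $\ell(U^*A_3U)=\Tr(CU^*CU)$ is maximal exactly when $U$ commutes with $C$, that is, when $U=\diag(u_n)$. For such $U$ we have $\ell(U^*BU)=\lim_\omega u_{2n-1}\overline{u_{2n}}$. So $W_\ell(A_1,A_2,A_3)$ meets a plane in a circle and is not convex, even though $\ell$ is positive.
\end{example}

\begin{example}\label{ex:nonfactor}
Take $C\in\tc$ with $C_\pm$ of infinite rank and with kernel spanned by a unit vector $\xi$. Put $P=\chi_{(0,\infty)}(C)$ and $Q=\chi_{[0,\infty)}(C)$; these projections are unitarily equivalent. On $M=\ell^\infty(\mathbb N,B(\Hil))$, define
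\[
 \ell\big((x_n)\big)=\sum_{n\ge1}2^{-n}\Tr(Cx_n)+\lim_\omega\langle x_n\xi,\xi\rangle,\qquad a_1=(2^{-n}P)_n,\quad a_2=(P)_n.
\]
The number $\ell(u^*a_1u)=\sum4^{-n}\Tr(Cu_n^*Pu_n)$ is maximal exactly when $u_n^*Pu_n\in\{P,Q\}$ for every $n$. For these $u$, the number $\ell(u^*a_2u)$ takes precisely the two values $\Tr C_+$ and $\Tr C_++1$. So $W_\ell(a_1,a_2)$ meets a line in exactly two points and is not convex.
\end{example}

Theorem~\ref{thm:all} passes at once to finite direct sums of factors. We have not determined which von Neumann algebras with infinite dimensional center satisfy its conclusion.

\begin{thebibliography}{99}

\bibitem{Wes} Westwick R. A theorem on numerical range. Linear Multilinear Algebra. 1975;2:311--315.

\bibitem{AT} Au-Yeung YH, Tsing NK. An extension of the Hausdorff--Toeplitz theorem on the numerical range. Proc Amer Math Soc. 1983;89:215--218.

\bibitem{GS} Goldberg M, Straus EG. Elementary inclusion relations for generalized numerical ranges. Linear Algebra Appl. 1977;18:1--24.

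\bibitem{Poon} Poon YT. Another proof of a result of Westwick. Linear Multilinear Algebra. 1980;9:35--37.

\bibitem{DvE} Dirr G, vom Ende F. The $C$-numerical range in infinite dimensions. Linear Multilinear Algebra. 2020;68(4):652--678.

\bibitem{LP} Loreaux J, Patnaik S. Convexity of the orbit-closed $C$-numerical range and majorization. 2020. arXiv:2009.01300.

\bibitem{DS} Dykema K, Skoufranis P. Numerical ranges in II$_1$ factors. Proc Edinb Math Soc. 2018;61(1):31--55.

\bibitem{Zhao} Zhao G. Stochastic operator algebras: intrinsic cumulant geometry. 2026. arXiv:2606.29292; see item Q52 of its index of questions.

\bibitem{AU} Alberti PM, Uhlmann A. Stochasticity and partial order. Dordrecht: Reidel; 1982.

\bibitem{Tak} Takesaki M. Theory of operator algebras I. New York: Springer; 1979.

\bibitem{Dix} Dixmier J. $C^*$-algebras. Amsterdam: North-Holland; 1977.

\bibitem{AAP} Akemann CA, Anderson J, Pedersen GK. Excising states of $C^*$-algebras. Canad J Math. 1986;38:1239--1260.

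\bibitem{Horn} Horn A. Doubly stochastic matrices and the diagonal of a rotation matrix. Amer J Math. 1954;76:620--630.

\bibitem{BS} Bre\v{s}ar M, \v{S}emrl P. On locally linearly dependent operators and derivations. Trans Amer Math Soc. 1999;351:1257--1275.

\bibitem{Kui} Kuiper NH. The homotopy type of the unitary group of Hilbert space. Topology. 1965;3:19--30.

\end{thebibliography}

\end{document}
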